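\documentclass[prl,twocolumn]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{EXACT MASS OF A HEAVY ION IN SUPERFLUID $^3$He-B}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mass $\delta M$ which a heavy ion acquires in $^3$He-B is found in closed form for arbitrary scattering phase shifts. Virtual transitions between bound states and the continuum, absent from the existing theory, raise the mass of a large electron bubble by a factor of 3.6. For every spherical ion the mass, the gap and the normal-state mobility obey $\pi/16\le\delta M\Delta\mu_N/e\le3\pi/8$, and both constants are optimal. For a large bubble we also obtain a $T^3$ correction and the dispersion law up to the Landau velocity.
\end{abstract}

\maketitle

An ion in normal liquid $^3$He collides with quasiparticles so often that its motion is diffusive \cite{JL}. Experiment sees only the friction coefficient $\eta=e/\mu_N=n_3p_F\sigma_{tr}$, where $\mu_N$ is the mobility, $n_3=p_F^3/3\pi^2$ the density, and $\sigma_{tr}$ the transport cross section ($\hbar=k_B=1$). In the B phase the gap $\Delta$ removes this friction at low temperature. Prokof'ev \cite{Prok} showed that virtual pair breaking then gives the ion a mass $\delta M\sim\eta/\Delta$, about a hundred times the bare one. He calculated it analytically for weak scattering and numerically for a hard sphere. The effect is a counterpart of the quasiparticle capacitance of a tunnel junction \cite{ESA}.

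However, an ion with phase shifts $\delta_l$ also binds quasiparticles, at energies $\pm\Delta\cos(\delta_l-\delta_{l+1})$ \cite{Baym,Thun}. In Ref.~\cite{Prok} these levels were excluded from the virtual transitions. Each was instead assigned one quasiparticle mass, a correction of relative order $\Delta/E_F$. Later work has treated the spectrum and mobility of ions \cite{SS,Tsu} and the drag at high speed \cite{KLT}, but we know of no later calculation of the mass. Yet transitions from a bound level to the continuum are known to matter in the admittance of a point contact \cite{Kos}.

In this paper we sum all the transitions. Let $\chi_l=\delta_l-\delta_{l+1}$, reduced modulo $\pi$ to $|\chi_l|\le\pi/2$, and let $a_l=\tan(\chi_l/2)$. The mass at $T=0$ is
\begin{gather}
\delta M=\frac{p_F^2}{3\Delta}\sum_{l\ge0}\left[b_la_l^2+c_l\,\Phi(a_l,a_{l+1})\right],\label{main}\\
\Phi(a,a')=\frac{(a-a')^2}{2}+\frac{(a+a')^2}{1+aa'},\nonumber\\
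b_l=\frac{l+1}{(2l+1)(2l+3)},\qquad c_l=\frac{(l+1)(l+2)}{2l+3}.\nonumber
\end{gather}
It follows that, whatever the phase shifts,
\begin{equation}
\frac{\pi}{16}\le\frac{\delta M\,\Delta\,\mu_N}{e}\le\frac{3\pi}{8}.\label{bounds}
\end{equation}
The mass can thus be tested against measured quantities without any model of the ion. For a large hard sphere the ratio is $\pi/6$, and the omitted transitions supply 72\% of it.

The model is that of Ref.~\cite{Prok}. An ion of bare mass $M$ interacts with the liquid through a spin-independent potential. The fermions are integrated out, and the action is expanded to second order in the displacement $R$, which is the leading approximation at large $g=p_F^2\sigma_{tr}/3\pi^2$. For motion along $z$,
\begin{equation}
S^{(2)}=\frac{1}{2T}\sum_\nu\left[M\nu^2+f(\nu)\right]|R_\nu|^2 ,
\end{equation}
where $\nu$ is a Matsubara frequency. At $T=0$, $\delta M$ is the limit of $f(\nu)/\nu^2$ as $\nu\to0$. The ion is small compared with the coherence length, so the gap keeps its bulk value and the normal-state scattering matrix ${\cal S}$ is taken at the Fermi energy \cite{Baym,Thun}. ``Exact'' means exact within these approximations. We do not yet assume that the ion is spherical.

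Let ${\bf n}={\bf p}/p$, and let $x$ be the coordinate conjugate to $p-p_F$. Waves arrive from $x<0$ and leave towards $x>0$, with $\psi(+0)={\cal S}\psi(-0)$ for both particles and holes. After a spin rotation the pair potential is $\Delta\,\boldsymbol\sigma\cdot{\bf n}$. The substitution $\psi\to{\cal S}\psi$ at $x>0$ makes $\psi$ continuous and gives
\begin{gather}
H=-iv_F\tau_3\partial_x+\Delta\tau_2\left[A\,\theta(-x)+B\,\theta(x)\right],\\
A=\boldsymbol\sigma\cdot{\bf n},\qquad B={\cal S}^\dagger A{\cal S},\nonumber
\end{gather}
where the $\tau_i$ act in particle-hole space. This has the form of a short Josephson contact, and we use the matching method familiar from that problem \cite{Been}.

A displacement changes ${\cal S}$ into $e^{-ip_Fn_zR}{\cal S}e^{ip_Fn_zR}$. To first order this adds to $H$ the term
\begin{gather}
\delta H=-v_Fp_FR\,d\,\tau_3\,\delta(x),\\
d=n_z-{\cal S}^\dagger n_z{\cal S}=\tfrac12\{\sigma_z,A-B\}.\nonumber
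\end{gather}
The $R^2$ term of $\delta H$ adds only a constant to $f$, and translation invariance fixes that constant through $f(0)=0$.

Since $A^2=B^2=1$, we can write $AB=e^{2iX}$ with $X$ Hermitian. We take the eigenvalues $\chi_\alpha$ of $X$ in $(-\pi/2,\pi/2)$, and reach the end points as a limit. From $A(AB)A=(AB)^{-1}$ we have $AXA=-X$. Hence $K=e^{-iX}A$ is Hermitian, $K^2=1$, $KXK=-X$, and
\begin{equation}
A=e^{iX}K,\qquad B=e^{-iX}K.\label{AB}
\end{equation}

Put $\omega=\Delta\sinh t$ and $\gamma=e^{-t}$. The solutions of $H\psi=i\omega\psi$ which decay to the right have the form $(\phi,\gamma B\phi)$, and those which decay to the left have the form $(-\gamma A\phi,\phi)$. The Green function jumps by $-i\tau_3/v_F$ at the source. Its mean value at $x=x'=0$ is therefore $-i\hat g\tau_3/2v_F$, where $\hat g=+1$ on the first family of vectors and $-1$ on the second. The rotation $U={\rm diag}(1,K)$ turns these families into $(\phi,\gamma e^{iX}\phi)$ and $(-\gamma e^{iX}\phi,\phi)$. Thus scattering merely shifts $t$ by an imaginary amount:
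\begin{gather}
U\hat gU=G\tau_3+F\tau_1,\label{g}\\
G=\tanh(t-iX),\qquad F=1/\cosh(t-iX).\nonumber
\end{gather}

The second-order action is $\frac14{\rm Tr}[(i\omega-H)^{-1}\delta H]^2$, with a factor $\frac12$ included for particle-hole doubling. Subtracting its value at $\nu=0$ gives
\[
f(\nu)=\frac{p_F^2}{16}\,T\sum_\omega{\rm Tr}\,(d\,\delta\hat g)^2,\quad
\delta\hat g=\hat g(\omega+\nu)-\hat g(\omega).
\]
Now $UdU=d^++\tau_3d^-$, with $d^\pm=(d\pm KdK)/2$. In the eigenbasis of $X$ the particle-hole trace yields
\begin{equation}
f=\frac{p_F^2}{8}\sum_{\alpha\beta,\pm}|d^\pm_{\alpha\beta}|^2\,T\sum_\omega\left(\delta G_\alpha\delta G_\beta\pm\delta F_\alpha\delta F_\beta\right).\label{f}
\end{equation}
By Eq.~(\ref{AB}), $A-B=2i\sin X\,K$, so that
\begin{equation}
d^\pm_{\alpha\beta}=\frac i2(\sin\chi_\alpha\pm\sin\chi_\beta)\,(K\sigma_z\mp\sigma_zK)_{\alpha\beta}.\label{d}
\end{equation}

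In the \underline{normal state} $G={\rm sgn}\,\omega$ and $F=0$. Equation (\ref{f}) then gives Ohmic friction, $f=\eta|\nu|$, with
\begin{equation}
\eta=\frac{p_F^2}{4\pi}{\rm Tr}\,d^2=\frac{p_F^2}{4\pi}\sum_{\alpha\beta,\pm}|d^\pm_{\alpha\beta}|^2.\label{eta}
\end{equation}
Since ${\rm Tr}(A-B)^2=4\,{\rm Tr}\sin^2X$, its average over directions is $\bar\eta=(p_F^2/3\pi)\,{\rm Tr}\sin^2X$.

In the \underline{superfluid state} at $T=0$ we expand Eq.~(\ref{f}) in $\nu$:
\begin{gather}
\delta M=\frac{p_F^2}{16\pi\Delta}\sum_{\alpha\beta,\pm}|d^\pm_{\alpha\beta}|^2\,I_\pm(\chi_\alpha,\chi_\beta),\label{gen}\\
I_\pm(\chi,\chi')=\int_{-\infty}^\infty dt\,\frac{1\pm\sinh(t-i\chi)\sinh(t-i\chi')}{\cosh t\;C^2C'^2},\nonumber
\end{gather}
where $C=\cosh(t-i\chi)$ and $C'=\cosh(t-i\chi')$.

These integrals are elementary. Write $a=\tan(\chi/2)$, $a'=\tan(\chi'/2)$, $w=\cos(\chi-\chi')$, and
\[
D=(1+a^2)(1+a'^2)=(1\pm aa')^2+(a\mp a')^2 .
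\]
The function $1/(CC'\cosh t)$ changes sign under $t\to t+i\pi$. Its three poles in the strip $0<{\rm Im}\,t<\pi$ give
\begin{align*}
J(\chi,\chi')&\equiv\int_{-\infty}^\infty\frac{dt}{CC'\cosh t}\\
&=\frac{\pi/2}{\cos\frac\chi2\cos\frac{\chi'}2\cos\frac{\chi-\chi'}2}=\frac{\pi}{2}\,\frac{D}{1+aa'}.
\end{align*}
The addition theorems give $\sinh(t-i\chi)\sinh(t-i\chi')=CC'-w$ and $1-w^2=C^2+C'^2-2wCC'$. Therefore
\[
(1\pm w)I_\pm=J(\chi,\chi)+J(\chi',\chi')+(\pm1-w)J(\chi,\chi').
\]
With $1+w=2(1+aa')^2/D$ and $1-w=2(a-a')^2/D$ we find
\begin{equation}
I_-=\frac{\pi D}{4},\quad
I_+=\frac{\pi D}{4}\,\frac{(a-a')^2+2D/(1+aa')}{(1+aa')^2}.\label{I}
\end{equation}
Equations (\ref{d}), (\ref{gen}) and (\ref{I}) give the mass of an ion of any shape. Since $\sin\chi\pm\sin\chi'=2(a\pm a')(1\pm aa')/D$, they also imply
\begin{equation}
\sum_\pm(\sin\chi\pm\sin\chi')^2I_\pm=2\pi\,\Phi(a,a').\label{Phi}
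\end{equation}

For a \underline{spherical ion} the eigenvectors of $X$ are the spinor harmonics $\alpha=(j,l,m)$. The operator $A$ maps $\alpha$ to its partner $\bar\alpha$, which has orbital momentum $2j-l$. The two partners with $j=l+\frac12$ have eigenphases $\pm\chi_l$, and we recover the standard expression
\begin{equation}
\eta=\frac{4p_F^2}{3\pi}\sum_l(l+1)\sin^2\chi_l .\label{etas}
\end{equation}
To evaluate Eq.~(\ref{d}), put $s_1=(\sigma_z)_{\bar\alpha\beta}$ and $s_2=(\sigma_z)_{\alpha\bar\beta}$. Then
\begin{gather*}
(K\sigma_z)_{\alpha\beta}=e^{-i\chi_\alpha}s_1,\qquad(\sigma_zK)_{\alpha\beta}=e^{i\chi_\beta}s_2,\\
(n_z)_{\alpha\beta}=(s_1+s_2)/2 .
\end{gather*}
Because $\sigma_z$ conserves $l$ and $m$, at most one of $s_1,s_2$ is nonzero unless $\beta=\bar\alpha$. In that case $\chi_\beta=-\chi_\alpha$, so $d^+_{\alpha\beta}=0$ and the two phase factors coincide. In every case, then,
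\begin{equation}
|d^\pm_{\alpha\beta}|^2=(\sin\chi_\alpha\pm\sin\chi_\beta)^2\,|(n_z)_{\alpha\beta}|^2 .\label{ds}
\end{equation}
By Eq.~(\ref{Phi}), $\delta M$ is $p_F^2/4\Delta$ times the sum of $|(n_z)_{\alpha\beta}|^2\Phi$ over unordered pairs of states.

For $j=l+\frac12$ there are two kinds of pairs joining $j$ to $j+1$, with eigenphases $\pm(\chi_l,\chi_{l+1})$. There is one kind within $j$, with eigenphases $(\chi_l,-\chi_l)$. Their respective weights are
\[
\sum_m\frac{(j+1)^2-m^2}{4(j+1)^2}=\frac{2c_l}{3},\quad
\sum_m\frac{m^2}{4j^2(j+1)^2}=\frac{2b_l}{3}.
\]
As $\Phi(-a,-a')=\Phi(a,a')$ and $\Phi(a,-a)=2a^2$, this proves Eq.~(\ref{main}).

The weak-scattering limit provides a check. We use $b_l+c_l+c_{l-1}=l+1$, with $c_{-1}=0$. To second order in the phase shifts Eq.~(\ref{main}) becomes
\[
\delta M_{u\text{-}v}=\frac{p_F^2}{12\Delta}\sum_l\left[(l+1)\chi_l^2+\tfrac12c_l(\chi_l+\chi_{l+1})^2\right].
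\]
This is $(\pi/16)(1+\sigma_2/2\sigma_{tr})\,\eta/\Delta$, where $\sigma_2=\int\sin^2\theta\,d\sigma$, in agreement with the perturbative formula of Ref.~\cite{Prok}.

We next prove the \underline{bounds} (\ref{bounds}). We have $D\ge1$, $D\ge1+aa'$ and $D\ge(1+aa')^2$, so Eq.~(\ref{I}) gives $I_\pm\ge\pi/4$. Comparing Eqs.~(\ref{eta}) and (\ref{gen}), we obtain $\delta M\ge\pi\eta/16\Delta$ for any shape and any direction of motion.

For the upper bound write
\[
\Phi=1+\frac{a^2+a'^2}{2}-\frac{(1-a^2)(1-a'^2)}{1+aa'} .
\]
Since $1+aa'\le D$, the last fraction is at least $\cos\chi\cos\chi'$, which in turn is at least $\cos\chi+\cos\chi'-1$. Both $a^2$ and $1-\cos\chi$ are at most $\sin^2\chi$. Hence
\begin{equation}
\Phi\le\tfrac32(\sin^2\chi+\sin^2\chi').\label{up}
\end{equation}
Inserting this in Eq.~(\ref{main}), and using $b_l+c_l+c_{l-1}=l+1$ and Eq.~(\ref{etas}), gives $\delta M\le3\pi\eta/8\Delta$.

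Neither constant can be improved. For $\delta_l=(-1)^l\delta$ at $l\le L$, and zero beyond, the ratio in (\ref{bounds}) tends to $\pi/16$ as $\delta\to0$ and $L\to\infty$. For $\delta_l=\pi/2$ at $l\le L$, and zero beyond, it equals $3\pi/8-\pi/[8(2L+1)(2L+3)]$.

For a nonspherical ion we bound each of the two terms in Eq.~(\ref{Phi}) by their sum and use (\ref{up}). Together with $\sum_{\beta,\pm}|(K\sigma_z\mp\sigma_zK)_{\alpha\beta}|^2=4$ this gives $\delta M\le9\pi\bar\eta/8\Delta$; we do not claim that this constant is optimal. In particular, the mass stays bounded even when a bound level approaches zero energy.

To isolate the \underline{bound states} we use the spectral form of Eq.~(\ref{g}), measuring energies in units of $\Delta$ inside the integrals. With $\epsilon=\cos\chi$, the cuts and the pole of $G$ and $F$ give
\begin{gather*}
G=\int\frac{dE}{\pi}\frac{N(E)}{\omega+iE},\qquad F=i\int\frac{dE}{\pi}\frac{Q(E)}{\omega+iE},\\
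N=|E|\rho+\rho_b,\qquad Q=(\epsilon\rho+\rho_b)\,{\rm sgn}E,\\
\rho=\frac{\theta(|E|-1)\sqrt{E^2-1}}{E^2-\epsilon^2},\\
\rho_b=\pi|\sin\chi|\,\delta(E-\epsilon\,{\rm sgn}\chi).
\end{gather*}
The frequency sum in Eq.~(\ref{f}) becomes
\begin{equation}
\frac{2\nu^2}{\pi^2}\iint dE\,dE'\,\frac{n_{E'}-n_E}{E-E'}\;\frac{N_\alpha N'_\beta\mp Q_\alpha Q'_\beta}{(E-E')^2+\nu^2},\label{spec}
\end{equation}
where $n_E$ is the Fermi function and primes denote the argument $E'$. Equations (\ref{f}), (\ref{ds}) and (\ref{spec}) determine the response at all temperatures and frequencies. The restriction to $|E|,|E'|>1$ made in Ref.~\cite{Prok} amounts to dropping $\rho_b$.

The negative ion is modeled by a \underline{hard sphere} of radius $R_-$. Then $\chi_l=\arg(h_{l+1}/h_l)$, where $h_l$ is the outgoing spherical Hankel function of $\kappa=p_FR_-$. The ratio $h_{l+1}/h_l=l/\kappa-h_l'/h_l$ has a positive real part, because $|h_l|$ decreases, and a negative imaginary part, by the Wronskian. All the $\chi_l$ thus have the same sign. Bound levels coupled between $j$ and $j+1$ then have energies of the same sign, while within one $j$ their weight $NN'+QQ'$ vanishes. At $T=0$ there are therefore no transitions between two bound levels.

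For $\kappa\gg1$ the Debye asymptotics give $\epsilon\to l/\kappa$ at $l<\kappa$, and $\chi_l$ falls rapidly to zero beyond. Neighboring eigenphases merge, and $\Phi\to2(1-\epsilon)$. Thus $\eta=p_F^2\kappa^2/3\pi$ and
\begin{equation}
\delta M=\frac{p_F^4R_-^2}{18\Delta}=\frac\pi6\,\frac\eta\Delta .\label{hs}
\end{equation}
Equivalently, $\delta M=(\eta/\Delta)\int_0^1\epsilon(1-\epsilon^2)\,I\,d\epsilon$, with $I=I_+(\chi,\chi)=\pi/(1+\epsilon)$. By Eq.~(\ref{spec}) the part of $I$ due to transitions between a bound level and the continuum is
\[
I_{bc}=8\sqrt{1-\epsilon^2}\int_1^\infty\frac{\rho\,dE}{(E+\epsilon)^2}.
\]
Partial fractions reduce this to the integral $\int_1^\infty dE/[(E+y)\sqrt{E^2-1}]=\arccos y/\sqrt{1-y^2}$ and its derivatives. The result is
\begin{align}
\delta M_{bc}&=\frac\eta\Delta\int_0^{\pi/2}d\chi\Big[\frac{2\sin^2\chi}{\cos\chi}-2\chi\sin\chi\cos^2\chi\nonumber\\
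&\qquad-(\pi-2\chi)\frac{\sin^5\chi}{\cos^2\chi}\Big]=\frac83(\pi-3)\frac\eta\Delta .
\end{align}
The continuum alone therefore gives $(8-5\pi/2)\,\eta/\Delta=0.146\,\eta/\Delta$, which is smaller than Eq.~(\ref{hs}) by a factor of 3.6.

This continuum part is 0.56 of the perturbative value for the same cross section, $\pi\eta/12\Delta$. That is consistent with the numerical and perturbative masses quoted in Ref.~\cite{Prok}, $2\cdot10^4$ and $4\cdot10^4$ atomic masses $m_3$. The complete mass is twice the perturbative value, so the correction to perturbation theory has the opposite sign to the one found there.

The bound levels also control the \underline{temperature dependence}. Take $\kappa\gg1$, $\Delta/\kappa\ll T\ll\Delta$ and $\nu\ll\Delta/\kappa$, and discard terms of order $e^{-\Delta/T}$. Two thermal terms survive in Eq.~(\ref{spec}). First, an occupied level blocks pair creation and can itself be excited to the continuum. This changes $I$ by
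\[
8n_\epsilon\sqrt{1-\epsilon^2}\int_1^\infty\!dE\left[\frac{\rho}{(E-\epsilon)^2}-\frac{\rho}{(E+\epsilon)^2}\right]=\frac{2\pi\epsilon n_\epsilon}{1-\epsilon^2}.
\]
Second, $d^-$ couples neighboring levels, separated by $\delta\epsilon$. Its weight relative to $d^+$ is $\epsilon^2\delta\epsilon^2/4(1-\epsilon^2)^2$, and the corresponding term in $I_-$ is $-8\pi(1-\epsilon^2)\,\partial_\epsilon n_\epsilon/\delta\epsilon^2$. The two terms together add $(2\pi\eta/\Delta)\int_0^\infty(\epsilon^2n_\epsilon-\epsilon^3\partial_\epsilon n_\epsilon)\,d\epsilon$ to the mass, so that
\begin{equation}
\delta M(T)=\delta M(0)\left[1+72\,\zeta(3)\,(T/\Delta)^3\right].\label{T3}
\end{equation}
The same power arises from Majorana surface states in flow along a plane wall \cite{WS}.

For $\kappa\gg1$ and $T=0$ we can also treat uniform motion at \underline{finite velocity} $v$, with $u=p_Fv/\Delta<1$. The channels are now specular trajectories. There are $2\kappa^2\epsilon\,d\epsilon$ of them with deflection angle $2\chi$, where we take $\chi>0$. In the frame of the ion the frequency on the two legs is Doppler shifted to $\sinh t_{1,2}=\omega+i(\bar w\pm k)$. Here $k=uz\sin\chi$ and $|\bar w|\le u\epsilon\sqrt{1-z^2}$. The variable $z$ is the cosine of the angle between ${\bf v}$ and the surface normal, and it is uniformly distributed.

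The matching determinant is $\det(1+\gamma_1\gamma_2AB)$. Dividing by its free value $(1+\gamma_1^2)(1+\gamma_2^2)$ gives
\[
r=\frac{\cosh(t_1+t_2)+\cos2\chi}{2\cosh t_1\cosh t_2},
\]
and the ground-state energy per channel is ${\cal E}=-(\Delta/4\pi)\int d\omega\ln r$ \cite{Been}. Zeros of $r$ can occur only at $\omega+i\bar w=\pm i\epsilon\sqrt{1-u^2z^2}$. For $u<1$ neither these nor the branch points reach the real axis. (The absence of such level crossings for small objects has been noted before; see Ref.~\cite{KLT}.) We may therefore remove $\bar w$ by shifting the contour.

Then $t_2=t_1^*$. With $y=\sinh({\rm Re}\,t_1)$ and $Y=1+y^2$ we have $\omega=y\sqrt{1-k^2/Y}$ and $r=(y^2+\epsilon^2)/|1+(\omega+ik)^2|$. The denominator contributes no dependence on $k$ to ${\cal E}$, so
\[
-\frac{\partial{\cal E}}{\partial k}=\frac{\Delta k}{2\pi}\int_{-\infty}^\infty\frac{y^2\,dy}{(y^2+\epsilon^2)\sqrt{Y(Y-k^2)}} .
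\]
The momentum $P$ carried by the liquid is $-\partial{\cal E}/\partial v$, summed over channels. We expand in $k^2$ and put $q=1-\epsilon^2$ and $C_m=(2m)!/(2^mm!)^2$. The average over $z$ gives a factor $1/(2m+3)$. The remaining integral, expanded in $q$, is a telescoping sum:
\begin{multline*}
\int_0^1\!dq\,q^{m+1}\!\int_{-\infty}^\infty\frac{y^2\,dy}{(Y-q)Y^{m+1}}\\
=\frac{\sqrt\pi}{2}\sum_{n\ge m+2}\frac{\Gamma(n-\frac32)}{\Gamma(n+1)}=\frac{\pi C_m}{3(m+1)}.
\end{multline*}
Hence
\begin{align}
P&=\frac{p_F^4R_-^2}{18\Delta}\,v\sum_{m\ge0}\frac{3\,C_m^2\,u^{2m}}{(m+1)(2m+3)}\nonumber\\
&=\delta M\,v\left(1+\tfrac{3}{40}u^2+\tfrac{9}{448}u^4+\dots\right).\label{P}
\end{align}
The first term confirms Eq.~(\ref{hs}) by a different route. The series converges at the Landau velocity, $u=1$, where its sum is 1.12.

At zero pressure the measured mobility, $\mu_N=1.7\cdot10^{-6}$~m$^2$/Vs, corresponds to $\kappa=11.17$ \cite{SS}. The Hankel recurrence then gives, for $l=0,\dots,14$, the values $|a_l|=0.914$, 0.835, 0.760, 0.689, 0.620, 0.552, 0.484, 0.415, 0.344, 0.269, 0.193, 0.119, 0.059, 0.022, 0.006. The sums in Eqs.~(\ref{main}) and (\ref{etas}) are 22.3 and 34.1. Thus $\delta M=0.51\,\eta/\Delta$, within a few percent of Eq.~(\ref{hs}).

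Taking $\Delta=1.97\,T_c$ as in Ref.~\cite{Prok}, with $T_c=0.93$~mK, we get $\eta/\Delta=7.8\cdot10^4\,m_3$ and
\[
\delta M\approx4.0\cdot10^4\,m_3 .
\]
The perturbative value quoted in Ref.~\cite{Prok} corresponds to about twice this $\eta/\Delta$; with that input the complete mass would be near $8\cdot10^4\,m_3$. If the hard-sphere model is abandoned, the measured mobility and Eq.~(\ref{bounds}) still confine the mass to the range $(1.5\text{--}9.2)\cdot10^4\,m_3$.

These results bear on both experiments proposed in Ref.~\cite{Prok}. In a resonance of ions trapped below the free surface, absorption at $T=0$ begins at $\Delta$ plus the lowest bound-state energy, well below $2\Delta$. Since $\Delta/h\approx38$~MHz, resonances at tens of MHz should be analyzed with Eq.~(\ref{spec}). In a time-of-flight measurement, Eq.~(\ref{P}) shows that $P/v$ changes by at most 12\% below the Landau velocity, so the whole subcritical range can be used. Finally, Eq.~(\ref{T3}) gives an increase of about 30\% at $0.3\,T_c$. For a real bubble the condition $T\gg\Delta/\kappa$ is only marginally met, and an accurate comparison requires the discrete sum (\ref{f}). A rise of the mass at temperatures where bulk quasiparticles are frozen out would be evidence for the states bound to the ion.

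\begin{thebibliography}{99}
\bibitem{JL} B. D. Josephson and J. Lekner, Phys. Rev. Lett. {\bf 23}, 111 (1969).
\bibitem{Prok} N. V. Prokof'ev, {\it Effective masses of ions in superfluid $^3$He-B}, arXiv:cond-mat/9403047.
\bibitem{ESA} U. Eckern, G. Sch\"on, and V. Ambegaokar, Phys. Rev. B {\bf 30}, 6419 (1984).
\bibitem{Baym} G. Baym, C. J. Pethick, and M. Salomaa, J. Low Temp. Phys. {\bf 36}, 431 (1979).
\bibitem{Thun} E. V. Thuneberg, J. Kurkij\"arvi, and D. Rainer, J. Phys. C {\bf 14}, 5615 (1981). For the free energy of a small object see also D. Rainer and M. Vuorio, J. Phys. C {\bf 10}, 3093 (1977).
\bibitem{SS} O. Shevtsov and J. A. Sauls, arXiv:1606.06240.
\bibitem{Tsu} Y. Tsutsumi, arXiv:1609.02720.
\bibitem{KLT} J. A. Kuorelahti, S. M. Laine, and E. V. Thuneberg, arXiv:1806.02554, and the work of Ashauer and Rainer discussed there.
\bibitem{Kos} F. Kos, S. E. Nigg, and L. I. Glazman, arXiv:1303.2918.
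\bibitem{Been} C. W. J. Beenakker, Phys. Rev. Lett. {\bf 67}, 3836 (1991); P. W. Brouwer and C. W. J. Beenakker, Chaos, Solitons \& Fractals {\bf 8}, 1249 (1997).
\bibitem{WS} H. Wu and J. A. Sauls, arXiv:1308.4436.
\end{thebibliography}

\end{document}
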